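\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Fm}{F_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Two time scales in a model for Alzheimer's disease]{The two-time-scale limit of a mathematical model for Alzheimer's disease}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Smoluchowski equations with diffusion; singular limits; quasi-static approximation; models of Alzheimer's disease}

\begin{document}

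\begin{abstract}
We study the limit of separated time scales, $\eps\to0$, in the model of Bertsch, Franchi, Marcello, Tesi and Tosin for Alzheimer's disease. The model couples a transport equation for neuronal damage to a Smoluchowski system with diffusion, in which clusters of size at least $N$ are counted as plaques. We show that the limit depends on the cut-off $N$, and we find the sharp threshold. There is a constant $\lambda_*>0$, an exponential decay rate of the stationary size distribution, such that solutions converge to those of a quasi-static model if $N^{-1}\log(1/\eps)\to\ell<\lambda_*$, and fail to do so if $\ell>\lambda_*$. For fixed $N$ and arbitrary positive coefficients, plaques deplete the soluble amyloid at the sharp rate $(\eps/t)^{1/(2N-1)}$, so that amyloid toxicity disappears from the limit. No smallness is assumed on the data, and the results cover the size-dependent coefficients proposed with the model.
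\end{abstract}

\maketitle

\section{Introduction}
A macroscopic model for the onset and progression of Alzheimer's disease (AD) was introduced in \cite{BFMTT} (see also \cite{BFTTa}), and its well-posedness was studied by Bertsch, Franchi, Tesi and Tosin in \cite{BFTT}. The model rests on a separation of time scales: the peptide A$\beta$ diffuses and aggregates within hours, while neurons deteriorate over years. The ratio of the two scales is a parameter $\eps$. The results of \cite{BFTT} concern a fixed $\eps$. Here we ask what the model predicts in the regime $\eps\to0$ for which it was designed.

We first recall the equations. In a region $\Omega\subset\R^n$ of the brain, $u_m(x,t)$ is the concentration of soluble clusters of size $m<N$, and $u_N(x,t)$ is that of plaques. The probability measure $f_{x,t}$ gives the distribution of the damage $a\in[0,1]$ among the neurons at $x$. We write
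$$u=(u_1,\dots,u_{N-1},0,0,\dots),\qquad Q_m(u)=\tfrac12\sum_{j+k=m}a_{j,k}u_ju_k .$$
The model is
\begin{equation}\label{model}
\begin{cases}
\partial_tf+\partial_a(fv)=J[f],\\[2pt]
\eps\partial_tu_m-d_m\Delta u_m+\sigma_mu_m=\delta_{m1}\cF[f]+Q_m(u)-u_m\sum\limits_{j=1}^Na_{m,j}u_j&(1\le m<N),\\
\eps\partial_tu_N=\frac12\sum\limits_{j+k\ge N;\ j,k<N}a_{j,k}u_ju_k .
\end{cases}
\end{equation}
The rate of deterioration and the production of monomers are
\begin{equation}\label{vF}
v=\int\cG_x(a,b)\,df_{x,t}(b)+\cS(x,a,u(x,t)),\qquad \cF[f]=C_\cF\int(\mu_0+a)(1-a)\,df_{x,t}(a),
\end{equation}
with $C_\cF,\mu_0>0$. The term $\cG$ describes prion-like transmission, and $\cS$ the toxicity of soluble A$\beta$. The loop formed by $\cS$ and $\cF$ is the amyloid cascade. Onset is modelled by $J[f]=\chi(x,t)\big(\int P(t,b,\cdot)\,df_{x,t}(b)-f_{x,t}\big)$, where $\chi$ is a jump rate and $P$ a jump law. The boundary consists of an outer part $\partial\Omega_0$ and the ventricles $\partial\Omega_1$, and
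\begin{equation}\label{bc}
\partial_nu_m=0\ \text{ on }\partial\Omega_0,\qquad \partial_nu_m+\gamma_mu_m=0\ \text{ on }\partial\Omega_1 .
\end{equation}
The initial data are $f_0$ and $u_{01},\dots,u_{0N}$.

For small $\eps$ and large $N$ one expects the amyloid to be in equilibrium with the current production. Let $U[F]$ solve, with the boundary conditions \eqref{bc},
\begin{equation}\label{stat}
-d_m\Delta U_m+\sigma_mU_m=\delta_{m1}F+Q_m(U)-U_m\sum_{j\ge1}a_{m,j}U_j\qquad(m\ge1).
\end{equation}
The expected limit is the \emph{quasi-static problem}: the transport equation in \eqref{model}, with $u$ replaced by $U[\cF[f](\cdot,t)]$.

There is an obstruction. Plaques are never removed, and they capture soluble clusters. If $U_m\approx e^{-\lambda m}$, then plaques form at a rate of about $\eps^{-1}e^{-\lambda N}$. We prove that this quantity decides the limit.
\begin{itemize}
\item If it is exponentially small in $N$, the quasi-static problem is the correct limit. If it is exponentially large at some time, the quasi-static approximation fails (Theorem \ref{T2}).
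\item If $N$ is fixed, or more generally if $N=o(\log(1/\eps))$, soluble amyloid vanishes uniformly as $\eps\to0$. The limit is then purely prion-like, and the amyloid cascade is lost (Theorem \ref{T3}).
\end{itemize}
In particular, the limits $\eps\to0$ and $N\to\infty$ do not commute.

Section \ref{S2} contains the hypotheses and the main results. Section \ref{S3} treats the transport equation. In Section \ref{S4} we prove an exponential bound on the size distribution which is uniform in $x$, $t$, $\eps$ and $N$. In Section \ref{S5} we solve the quasi-static problem and compare it with \eqref{model}. Section \ref{S6} proves the extinction of soluble amyloid, and Section \ref{S7} identifies the threshold. Three auxiliary facts are collected in the Appendix.

We close with some comments on earlier work. The aggregation model goes back to \cite{AFMT}. To our knowledge, the limit $\eps\to0$ in \eqref{model} has not been treated rigorously; quasi-steady equations for A$\beta$ are used formally, for instance, in \cite{Kuz}. Without diffusion, Kuehn and Throm \cite{KT} prove convergence to equilibrium for coagulation with source and clearance under a smallness condition, and oscillations have been observed for certain kernels \cite{BCJRZ}. With diffusion, the estimates in \cite{HR,CDF,Bou} concern moments of systems without source and clearance. For $N=2$, the exponent $1/(2N-1)$ is the one known from rate equations for island nucleation \cite{BE}.

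Several tools are borrowed. Maximum principles used inductively in the cluster size appear in \cite{Wrz}, and the inverse Laplacian of the mass density is used in \cite{HR}. The relative entropy computation of Section \ref{S5} is of the type familiar from reaction networks \cite{HJ} and Lotka--Volterra systems \cite{Goh}, and we claim no novelty for its algebra. The main new estimates are Proposition \ref{tail}, the bound \eqref{Mbound}, and Lemma \ref{ratio}.

Our results are asymptotic. They do not decide which regime describes a particular simulation, such as those of \cite{BFMTT} with $N=50$ and $\eps=0.1$. We also leave open the case $\ell=\lambda_*$, and the limit dynamics for $\lambda_*<\ell<\infty$.

\section{Problem statement and main results}\label{S2}
The set $\Omega$ is bounded, connected and smooth, and $\partial\Omega_0$, $\partial\Omega_1$ are unions of components of $\partial\Omega$. We fix $T>0$, and let $0<\eps\le\frac12$ and $N\ge2$. For a sequence $u$ we put $|u|=\sum_m m|u_m|$, and $\|u\|_q$ is the norm of $|u|$ in $L^q(\Omega)$. The Wasserstein distance is denoted by $\cW_1$.

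\subsection{Hypotheses on the data}
The data do not depend on $\eps$ or $N$. There are $d,\theta,\alpha,p>0$ and $z_0>1$ such that the following hold.
\begin{itemize}
\item[$(H_1)$] $d_m=dm^{-\theta}$, $\ \alpha^{-1}m^{-p}\le\sigma_m\le\alpha$, $\ \gamma_m\ge0$, and $\sigma_m/d_m+\gamma_m=o(m)$.
\item[$(H_2)$] Either $\partial\Omega_1\ne\emptyset$ and $\inf\gamma_m>0$, or $\inf\sigma_m/d_m>0$.
\item[$(H_3)$] The matrix $(a_{j,k})$ is symmetric and positive semidefinite, and
$$\alpha^{-1}(jk)^{-p}\le a_{j,k}\le\alpha d_ja_{1,k},\qquad a_{j,m-j}\le(1+\alpha j/m)\,a_{j,m}\quad\text{for }j\le m/2 .$$
\item[$(H_4)$] $u_{0m}\in C(\Ob)$ and $0\le u_{0m}\le\alpha z_0^{-m}$. The map $x\mapsto(f_0)_x$ is measurable, and $\cF[f_0]\not\equiv0$.
\item[$(H_5)$] $\cG$ and $\cS$ are measurable in $x$, nonincreasing in $a$, and vanish at $a=1$. Uniformly in $x$, $\cG$ is Lipschitz in $(a,b)$, and $\cS$ is Lipschitz in $(a,u)$ on sets where $|u|$ is bounded.
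\item[$(H_6)$] $\chi\ge0$ is bounded and measurable. $P(t,b,\cdot)$ is a probability measure on $[b,1]$, measurable in $t$, and $\cW_1(P(t,b,\cdot),P(t,b',\cdot))\le\alpha|b-b'|$.
\end{itemize}
It follows from $(H_1)$ and $(H_3)$ that
\begin{equation}\label{abound}
a_{j,k}\le Cd_jd_k\le Cd_{j+k},\qquad\gamma_m\le Cm .
\end{equation}
Constants $c,C>0$ never depend on $\eps$, $m$ or $N$, except on $N$ when it is declared fixed.

\begin{remark}
(a) If $\partial\Omega_1\neq\emptyset$, the hypotheses cover the size dependence proposed in \cite{BFMTT}: $a_{j,k}\propto1/(jk)$, $d_m\propto m^{-1/3}$, $\sigma_m\propto1/m$, with $\gamma_m$ constant or proportional to $1/d_m$. They also cover $\cG=C_\cG(b-a)^+$ and $\cS=C_\cS(1-a)(|u|-\overline U)^+$.

(b) In \cite{BFTT}, $P$ is required to have a Lipschitz density supported in $[b,1]$. This cannot hold at $b=1$. Hypothesis $(H_6)$ does hold for the example given there, the uniform law on $[b,(1+b)/2]$. For this reason we reprove existence in Section \ref{S3}.
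\end{remark}

\subsection{Main results}
\begin{theorem}[The limit problem]\label{T1}
Assume $(H_{1-6})$.
\begin{itemize}
\item[$(i)$] For every nonnegative $F\in L^\infty(\Omega)$, $F\not\equiv0$, problem \eqref{stat}, \eqref{bc} has a unique nonnegative solution $U[F]$ with $\sum_mU_m\in L^\infty(\Omega)$. The limit
$$\lambda[F]:=-\lim_{m\to\infty}\tfrac1m\log U_m[F](x)$$
exists uniformly in $x\in\Ob$, and is a positive constant.
\item[$(ii)$] The quasi-static problem has a unique solution $f^*$ in $[0,T]$. With $F^*=\cF[f^*]$,
$$\lambda_*:=\inf_{0\le t\le T}\lambda[F^*(\cdot,t)]>0 .$$
\end{itemize}
\end{theorem}

We write $U^*(t)=U[F^*(\cdot,t)]$. Let $(f,u,u_N)$ be the solution of \eqref{model}, and let $w=a_{1,N}u_N$ be the rate at which plaques capture monomers.

\begin{theorem}[Sharp threshold]\label{T2}
Assume $(H_{1-6})$. Let $\eps\to0$, and let $N=N(\eps)$ satisfy
$$N^{-1}\log(1/\eps)\to\ell\in[0,\infty].$$
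\begin{itemize}
\item[$(i)$] If $\ell<\lambda_*$, then $|u-U^*|\to0$ uniformly on compact subsets of $\Ob\times(0,T]$. Moreover, $w\to0$ and $\cW_1(f_{x,t},f^*_{x,t})\to0$ uniformly for a.e.\ $x$ and $t\in[0,T]$.
\item[$(ii)$] If $\ell>\lambda_*$, there is no subsequence along which $|u-U^*|\to0$ uniformly on compact subsets of $\Ob\times(0,T]$.
\item[$(iii)$] There is $C_0$ such that, whenever $N\ge C_0\log(1/\eps)$,
$$\sup_{t\le T}\big\|\cW_1(f_{\cdot,t},f^*_{\cdot,t})\big\|_2+\int_0^T\|u-U^*\|_2\,dt\le C\eps|\log\eps|^{1+3p/2}.$$
\end{itemize}
\end{theorem}

Let $f^0$ be the solution of the transport equation with $u\equiv0$.

\begin{theorem}[Extinction of soluble amyloid]\label{T3}
Let $\vartheta=1/(2N-1)$.
\begin{itemize}
\item[$(i)$] Under $(H_{1-6})$, for all $\eps$ and $N$, and for a.e.\ $x$ and $t\le T$,
\begin{equation}\label{ext}
\|u(t)\|_\infty\le C(1+t/\eps)^{-\vartheta},\qquad \cW_1(f_{x,t},f^0_{x,t})\le C\eps^{\vartheta}.
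\end{equation}
The first constant does not depend on $T$.
\item[$(ii)$] If $N$ is fixed, \eqref{ext} remains true when $(H_{1-3})$ are replaced by the mere positivity of $d_m$, $\sigma_m$, $\gamma_m$ and $a_{j,k}=a_{k,j}$. If also $\operatorname{ess\,inf}\cF[f_0]>0$, then for $C\eps\le t\le T$
$$c(\eps/t)^\vartheta\le\|u_1(t)\|_\infty\le C(\eps/t)^\vartheta,\qquad c(t/\eps)^\vartheta\le\|u_N(t)\|_\infty\le C(t/\eps)^\vartheta .$$
\end{itemize}
\end{theorem}

\begin{remark}
The two limits give different predictions. Take the functions $\cG$ and $\cS$ above, $\chi=0$, and a healthy brain $(f_0)_x=\delta_0$. Then $f^0\equiv\delta_0$, whatever the production of amyloid. In contrast, $f^*\not\equiv\delta_0$ as soon as $|U[C_\cF\mu_0]|$ exceeds the toxic threshold $\overline U$ somewhere.
\end{remark}

\section{The characteristics}\label{S3}
Fix $x$. If $|u|$ is bounded, $(H_5)$ shows that $v$ is Lipschitz and nonincreasing in $a$, and that $0\le v\le C(1-a)$. Its flow $X_{s,t}$ therefore preserves $[0,1]$ and is $1$-Lipschitz. We understand the transport equation in its integrated form along characteristics,
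\begin{equation}\label{duh}
f_t=e^{-\int_0^t\chi}(X_{0,t})_\#f_0+\int_0^t\chi(s)e^{-\int_s^t\chi}(X_{s,t})_\#(P_sf_s)\,ds ,
\end{equation}
where $P_sf=\int P(s,b,\cdot)\,df(b)$. Differentiation gives the weak formulation used in \cite{BFTT}.

\begin{lemma}\label{transport}
Let $u,\tilde u\ge0$ be measurable, with $|u|,|\tilde u|\le K$. Then \eqref{duh} has unique solutions $f,\tilde f$, and for a.e.\ $x$
\begin{equation}\label{stab}
|\cF[f]-\cF[\tilde f]|(x,t)\le C\,\cW_1(f_{x,t},\tilde f_{x,t})\le C\int_0^t|u-\tilde u|(x,s)\,ds .
\end{equation}
With $\Fm=C_\cF(1+\mu_0)$ and $C_1=1+1/\mu_0$, the function $F=\cF[f]$ satisfies
\begin{equation}\label{Fprop}
0\le F\le\Fm,\qquad|\partial_tF|\le CF,\qquad F(x,t)\le C_1F(x,s)\quad\text{for }s\le t .
\end{equation}
Here $C$ depends on $K$.
\end{lemma}

\begin{proof}
By the monotonicity in $a$, the flows of two velocities differ by at most $\int_s^t\sup_a|v-\tilde v|$. Also $\sup_a|v-\tilde v|\le C(\cW_1(f,\tilde f)+|u-\tilde u|)$, and $P_s$ is Lipschitz for $\cW_1$. Since $\cW_1$ is convex, the right-hand sides of \eqref{duh} for $(f,u)$ and $(\tilde f,\tilde u)$ are at distance at most $C\int_0^t(\cW_1(f,\tilde f)+|u-\tilde u|)$. Picard iteration and Gronwall's lemma give existence, measurability in $x$, uniqueness and \eqref{stab}.

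The quantity $I=\int(1-a)\,df$ is nonincreasing in $t$, because both drift and jumps increase $a$. Moreover $C_\cF\mu_0I\le F\le\Fm I$. The drift and the jumps of a neuron in state $a$ are of size at most $C(1-a)$, so $|\partial_tF|\le CI$. This proves \eqref{Fprop}.
\end{proof}

Given $0\le F\le\Fm$, the equations for $u_1,\dots,u_N$ have a unique local solution, which is nonnegative and continuous. By the maximum principle,
\begin{equation}\label{crude}
u_m\le M_m,\qquad M_m:=\max\big\{\alpha,\ \sigma_m^{-1}(\delta_{m1}\Fm+Q_m(M))\big\}\qquad(m<N).
\end{equation}
The solution is thus global. For fixed $\eps$ and $N$, it satisfies $\|u-\tilde u\|_\infty(t)\le C_{\eps,N}\int_0^t\|F-\tilde F\|_\infty$. By \eqref{stab}, an iterate of the map $F\mapsto\cF[f]$ is a contraction in $L^\infty(\Omega\times(0,T))$. Hence \eqref{model} has a unique solution.

For $t>0$ the functions $u_m$, $m<N$, are strong solutions, locally of class $W^{2,1}_q$ for every $q<\infty$. They are positive in $\Ob$, because $F(\cdot,t)\not\equiv0$ by $(H_4)$ and \eqref{Fprop}.

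\section{A priori estimates}\label{S4}
We consider the more general system
\begin{equation}\label{SN}
\eps\partial_tu_m-d_m\Delta u_m+(\sigma_m+w_m)u_m=\delta_{m1}F+Q_m(u)-u_m\sum_{j<N}a_{m,j}u_j\qquad(m<N)
\end{equation}
with \eqref{bc}, where $0\le F\le\Fm$ and the $w_m\ge0$ are bounded. In \eqref{model}, $w_m=a_{m,N}u_N\le\alpha d_mw$. The first $N-1$ components of a solution of \eqref{stat} also solve \eqref{SN}, with $w_m=\sum_{j\ge N}a_{m,j}U_j$. The constants in this section do not depend on $T$ or on the $w_m$.

Let $\mu=\inf\sigma_m/d_m$ and $\gamma_*=\inf\gamma_m$. Let $A=-\Delta+\mu$, with the boundary conditions \eqref{bc} for the coefficient $\gamma_*$. By $(H_2)$, its first eigenvalue $\kappa_1$ is positive. We normalise the first eigenfunction $h$ by $\min_{\Ob}h=1$. The operator $A^{-1}$ preserves positivity, and each $u_m$ is a subsolution for the boundary conditions of $A$.

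\begin{proposition}\label{tail}
There are $C$ and $z\in(1,z_0)$ such that
\begin{equation}\label{tailb}
u_m\le Cm^{-2}z^{-m}\qquad(m<N)
\end{equation}
for every nonnegative solution of \eqref{SN} which is stationary or has initial data as in $(H_4)$.
\end{proposition}

\begin{proof}
By rescaling time we may take $\eps=1$. In the stationary case one omits the time derivatives and initial conditions below. The bounds \eqref{crude} hold in both cases.

\emph{Step 1: a barrier built from the smaller clusters.} Fix $2\le m<N$ and put
$$\rho=\sum_{j\le m/2}ju_j,\qquad\nu=\sum_{j\le m/2}jd_ju_j,\qquad q=\sum_{j\le m/2}a_{m,j}u_j .$$
Then $d_m\rho\le2^{-\theta}\nu$, and $q\le C_2d_m\nu$ by \eqref{abound}. Coagulation can only decrease $\rho$, so $\partial_t\rho+A\nu\le\Fm$ in the weak sense. Applying $A^{-1}$, we find that $Y_0=d_mA^{-1}\rho\ge0$ satisfies
$$(\partial_t+d_mA)Y_0\le d_m(C-\nu+d_m\rho)\le d_m(C-c_0\nu),\qquad c_0=1-2^{-\theta}.$$
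Comparison with a multiple of $h$ gives $Y_0\le C$. Thus $Y=Y_0+h$ satisfies the boundary conditions of $A$, and
$$1\le Y\le C_3,\qquad(\partial_t-d_m\Delta)Y\le d_m(C_4-c_0\nu).$$
Let $\beta=(C_2+1)/c_0$ and $\zeta=\delta e^{\beta(Y-C_3)}$, where $\delta\le\frac12$ is chosen so that $\delta(\beta C_4+\mu)\le\kappa_1/2$. With $\delta'=\delta e^{-\beta C_3}$,
$$(\partial_t+d_mA+q)\zeta\le d_m\zeta\,(\beta C_4+\mu-\nu)\le d_m(\kappa_1/2-\delta'\nu).$$
On $\partial\Omega_1$ we have $\partial_n\zeta+\gamma_*\zeta=\gamma_*\zeta(1-\beta Y)\le0$. Hence $B=h-\zeta$ is a supersolution for the boundary conditions of $A$, and
\begin{equation}\label{B}
\tfrac12\le B\le h,\qquad(\partial_t+d_mA+q)B\ge qh+d_m(\kappa_1/2+\delta'\nu).
\end{equation}

\emph{Step 2: induction.} Let $b_k=Dk^{-2}z^{-k}$, and suppose that $u_k\le b_kh$ for $k<m$. By $(H_3)$,
\begin{align*}
(\partial_t+d_mA+q)u_m&\le\sum_{j\le m/2}a_{j,m-j}u_ju_{m-j}\le b_mh\sum_{j\le m/2}a_{m,j}u_j\Big(1+\frac{\alpha j}m\Big)\Big(1-\frac jm\Big)^{-2}z^j\\
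&\le b_mh\sum_{j\le m/2}a_{m,j}u_j\Big(1+\frac{Cj}m+C(z^j-1)\Big)\le b_m\Big[qh+C_5d_m\Big(\frac\nu m+D\,\Sigma(z)\Big)\Big].
\end{align*}
Here $\Sigma(z)=\sum_jj^{-2}(1-z^{-j})$ tends to $0$ as $z\downarrow1$, and $C_5$ does not depend on $D$ or $z$.

We choose the constants in the following order. First take $m_0\ge\max\{1,C_5/\delta'\}$. Next take $D$ so large that, for all $z\le\min\{2,\sqrt{z_0}\}$, we have $M_k\le b_k$ for $k\le m_0$ and $u_{0k}\le b_k/2$ for all $k$. Finally take $z>1$ in this range with $C_5D\,\Sigma(z)\le\kappa_1/2$. For $m>m_0$, \eqref{B} and the comparison principle give $u_m\le b_mB\le b_mh$. This closes the induction.
\end{proof}

Inserting \eqref{tailb} in the last equation of \eqref{model}, we obtain
\begin{equation}\label{plaque}
u_N\le C(1+t/\eps)z^{-N}.
\end{equation}
We shall need a second, simpler barrier.

\begin{lemma}\label{catalan}
There are $b,\kappa\in(0,1]$ with the following property. Let $q(x)\ge0$ be bounded, with $\|A^{-1}q\|_\infty\le\frac12$. Let $v_m\ge0$ be subsolutions for the boundary conditions of $A$, with
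$$(\eps\partial_t+d_m(A-q))v_m\le Q_m(v)\qquad(2\le m<N,\ t>t_0).$$
Let $\delta(t)>0$ satisfy $\eps\delta'\ge-\kappa N^{-1-\theta}\delta$, $v_1\le b\delta$ and $v_m(t_0)\le bm^{-2}\delta(t_0)^m$. Then $v_m\le C\delta^m$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
The function $\hat h=h+2\|h\|_\infty A^{-1}q$ satisfies $1\le\hat h\le2\|h\|_\infty$ and $(A-q)\hat h\ge\kappa_1h\ge c\hat h$. Put $B_m=bm^{-2}\delta^m\hat h$. If $\kappa$ is small, then $(\eps\partial_t+d_m(A-q))B_m\ge\frac c2d_mB_m$. By \eqref{abound} and $\sum_{j+k=m}(jk)^{-2}\le Cm^{-2}$, we have $Q_m(B)\le Cb\,d_mB_m$. For small $b$, induction gives $v_m\le B_m$.
\end{proof}

\section{The quasi-static problem}\label{S5}
Let $\mathbb F$ be the set of $F\in L^\infty(\Omega)$ with $0\le F\le\Fm$ and $\int F\ge c_T$. By \eqref{Fprop} and \eqref{tailb}, we can choose $c_T>0$ so that $\cF[f](\cdot,t)\in\mathbb F$ for $t\le T$ whenever $u$ obeys \eqref{tailb}. For Theorem \ref{T1}$(i)$ we adjust $\Fm$ and $c_T$ to the given $F$.

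\subsection*{Stationary solutions}
Let $F\in\mathbb F$, and take $w_m=0$ in the stationary form of \eqref{SN}. If the factor $\sum_ja_{m,j}u_j$ is frozen, the system is triangular and its solution obeys \eqref{crude}. Schauder's theorem therefore gives a nonnegative solution. By Proposition \ref{tail} and elliptic estimates, a subsequence converges as $N\to\infty$ to a solution of \eqref{stat}. By the same proposition, every nonnegative solution with $\sum U_m\in L^\infty$ satisfies \eqref{tailb}.

The Green function of $-d_1\Delta+C$ with the conditions \eqref{bc} is bounded below by a positive constant. Hence $U_1\ge c$. Fix a smooth $\varpi\ge0$ with $\varpi=0$ and $\partial_n\varpi=-1$ on $\partial\Omega$. Then $1+\gamma_m\varpi$ is a subsolution for \eqref{bc}, and its $C^2$ norm is at most $Cm$. Comparing $U_m$ with a multiple of this function, we see that $i_m=\inf U_m$ satisfies
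\begin{equation}\label{super}
i_m\ge cm^{-1}\inf Q_m(U)\ge cm^{-1-2p}\,i_ji_k\qquad(j+k=m).
\end{equation}
Lemma \ref{rec} now gives
\begin{equation}\label{lower}
U_m\ge e^{-Cm}.
\end{equation}

\subsection*{Relative entropy}
Let $\mathfrak h(u|U)=u\log(u/U)-u+U$.

\begin{lemma}\label{entropy}
Let $u$ be a positive solution of \eqref{SN}. Let $U$ be a stationary solution of \eqref{SN} with data $\tilde F$ and $\tilde w_m$. Assume that both satisfy \eqref{tailb}, and that $U$ satisfies \eqref{lower}. Put
$$y_m=\frac{u_m}{U_m},\qquad H=\sum_{m<N}\int\mathfrak h(u_m|U_m),\qquad\mathcal D=\sum_{m<N}\sigma_m\int\mathfrak h(u_m|U_m).$$
Then
\begin{equation}\label{ent}
\eps H'+\mathcal D\le\int\big(F\log y_1+\tilde F(1-y_1)\big)+C\max_m\|w_m-\tilde w_m\|_\infty .
\end{equation}
Moreover, $\mathfrak h(u_m|U_m)\le Cz^{-m}$, and $\big(\sum_{m<N}m\|u_m-U_m\|_2\big)^2\le C\mathcal D\le CH$.
\end{lemma}

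\begin{proof}
Test the equation for $u_m$ with $\log y_m$, test that for $U_m$ with $1-y_m$, and add. Diffusion and the boundary conditions contribute
$$-d_m\int_\Omega U_m\frac{|\nabla y_m|^2}{y_m}-d_m\gamma_m\int_{\partial\Omega_1}\mathfrak h(u_m|U_m)\le0 .$$
Clearance contributes $-\mathcal D$. Put $y_m=1$ for $m\ge N$. The coagulation terms then sum to
$$\frac12\sum_{j,k<N}a_{j,k}U_jU_k\Big[y_jy_k\log\frac{y_{j+k}}{y_jy_k}-y_{j+k}+y_j+y_k-1\Big].$$
Since $\log s\le s-1$, the bracket is at most $-(y_j-1)(y_k-1)$. The sum is thus nonpositive by $(H_3)$. The potentials contribute $-\tilde w_m\mathfrak h(u_m|U_m)+(\tilde w_m-w_m)u_m\log y_m$.

By \eqref{tailb} and \eqref{lower}, $u_m|\log y_m|\le Cz^{-m}$. This gives \eqref{ent} and the upper bound for $\mathfrak h$. The last assertion follows from the Cauchy--Schwarz inequality and
$$\mathfrak h(u_m|U_m)\ge\frac{(u_m-U_m)^2}{2\max\{u_m,U_m\}}\ge cz^m(u_m-U_m)^2 .\qedhere$$
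\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{entropy} to the truncations of two solutions $U,\tilde U$ of \eqref{stat} with sources $F,\tilde F\in\mathbb F$. The integral in \eqref{ent} is at most $\int(F-\tilde F)\log y_1\le C\|F-\tilde F\|_2\|U_1-\tilde U_1\|_2$. Letting $N\to\infty$, we obtain uniqueness and
\begin{equation}\label{Lip}
\|U[F]-U[\tilde F]\|_2\le C\|F-\tilde F\|_2 .
\end{equation}
By \eqref{stab} and \eqref{Lip}, the map which sends $F$ to $\cF[f]$, where $f$ is driven by $U[F(\cdot,t)]$, has a contracting iterate on $C([0,T];\mathbb F)$ with the $L^2(\Omega)$ metric. So the quasi-static problem has a unique solution.

It remains to construct $\lambda[F]$. By \eqref{super}, \eqref{lower} and Lemma \ref{Ham}, $-\frac1m\log i_m$ has a finite limit $\lambda$. Put $\lambda'=\liminf\big(-\frac1m\log\|U_m\|_\infty\big)$. Then $\log z\le\lambda'\le\lambda$, and $\|Q_m(U)\|_\infty\le e^{-\lambda'm+o(m)}$.

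For $m\ge2$, $(H_1)$ and \eqref{abound} give $(-\Delta+W_m)U_m\ge Q_m(U)/d_m$, with constants $W_m=o(m)$. Write the resolvent as a time integral of the heat semigroup, and keep only the times in $[1,2]$. By Lemma \ref{heat} and $\gamma_m=o(m)$, we get $\|Q_m(U)\|_1\le e^{o(m)}i_m$. On the other hand $U_m\le d_m^{-1}A^{-1}Q_m(U)$, so
$$\|U_m\|_\infty\le Cm^\theta\|Q_m(U)\|_{n+1}\le\exp\Big(-\frac{\lambda+n\lambda'}{n+1}\,m+o(m)\Big).$$
Hence $\lambda'=\lambda$. This proves $(i)$, and also $\lambda_*\ge\log z$.
\end{proof}

\subsection*{Comparison with the full model}
\begin{proposition}\label{relax}
Let $\omega\in[\eps,\frac12]$ and $t^*\le T$. Assume that $z^{-N}\le\omega^2$, and that $w\le\omega^2$ in $\Ob\times[0,t^*]$. Put $K=|\log\omega|$. Then, for $t\le t^*$,
$$\big\|\cW_1(f_{\cdot,t},f^*_{\cdot,t})\big\|_2\le C\omega K^{1+3p/2}.$$
The same bound holds for $\|u(t)-U^*(t)\|_2$ if $C\eps K^{p+1}\le t\le t^*$.
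\end{proposition}

\begin{proof}
Let $F=\cF[f]$ and $\delta=C'\eps K^{p+1}$, with $C'$ large. Fix $t\in[\delta,t^*]$. On $[t-\delta,t]$, apply Lemma \ref{entropy} to $u$ and the truncation of $U[\tilde F]$, where $\tilde F=F(\cdot,t)$. Both $w_m$ and $\tilde w_m$ are at most $C\omega^2$. Maximising in $y_1$ and using \eqref{Fprop}, we have
$$F\log y_1+\tilde F(1-y_1)\le\mathfrak h(F|\tilde F)\le(F-\tilde F)^2/\tilde F\le C\delta^2 .$$
(Where $\tilde F$ vanishes, so does $F$.) Splitting the sum defining $H$ at $m=CK$ gives $H\le CK^p\mathcal D+C\omega^2$. Therefore
$$\eps H'+cK^{-p}H\le C(\delta^2+\omega^2).$$
Since $H(t-\delta)\le C$, it follows that
$$H(t)\le Ce^{-cC'K}+CK^p(\delta^2+\omega^2)\le C\omega^2K^{3p+2}.$$
The components with $m\ge N$ contribute at most $Cz^{-N}$, so $\|u(t)-U[F(\cdot,t)]\|_2\le C\omega K^{1+3p/2}$. For $t\le\delta$ this norm is bounded. Now \eqref{stab}, \eqref{Lip} and Gronwall's lemma give both assertions.
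\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}$(iii)$]
Take $C_0=4/\log z$. By \eqref{plaque}, $w\le C\eps^3$. For small $\eps$, Proposition \ref{relax} applies with $\omega=\eps$ and $t^*=T$. For $\eps$ bounded away from $0$ the estimate is trivial.
\end{proof}

\section{Extinction of soluble amyloid}\label{S6}
In this section we prove Theorem \ref{T3}. Besides a bound for $|u|$, we use only $(H_2)$, \eqref{abound}, upper bounds for $d_m$ and $\sigma_m$, and the inequalities $d_m\ge cN^{-\theta}$, $a_{j,k}\ge c(jk)^{-p}$ and $a_{m,N}\le Ca_{1,N}$. For fixed $N$ and arbitrary positive coefficients, all these hold with constants depending on $N$. So Steps 1--4 prove \eqref{ext} in both parts of the theorem.

For $m\ge2$ we write $m'=\lfloor m/2\rfloor$ and $m''=m-m'$. We put $F=\cF[f]$.

\subsection*{Step 1: stationary lower barriers}
Fix $t>0$, and write $w=w(\cdot,t)$ and $F_0=F(\cdot,t)/C_1$. By \eqref{Fprop}, $F\ge F_0$ on $[0,t]$. Choose a constant $\Lambda$ larger than $\Fm$, all $1+a_{j,k}$, and all $\sigma_m+\sum_{j<N}a_{m,j}u_j$. Let
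$$P_m=-d_m\Delta+\Lambda+a_{m,N}u_N(\cdot,t)$$
with the conditions \eqref{bc}, and let $\mathfrak a_m$ be its quadratic form. Define
$$\varphi=\psi_1=P_1^{-1}F_0,\qquad\psi_m=P_m^{-1}\big(\tfrac12a_{m',m''}\psi_{m'}\psi_{m''}\big)\quad(2\le m<N).$$
Then $0<\psi_m\le1$ in $\Ob$. We claim that
\begin{equation}\label{psi}
u_m(\cdot,s)\ge\psi_m-e^{-s/\eps}\qquad(0\le s\le t).
\end{equation}
Indeed, $u_N$ increases in time, so $(\eps\partial_s+P_m)u_m\ge\delta_{m1}F_0+Q_m(u)$. If \eqref{psi} holds for $m'$ and $m''$, then $u_{m'}u_{m''}\ge\psi_{m'}\psi_{m''}-2e^{-s/\eps}$. By the choice of $\Lambda$, the right-hand side of \eqref{psi} is then a subsolution. The claim follows by induction.

Integrating the equation for $u_N$ over $[0,t]$, we deduce
\begin{equation}\label{wlow}
w+\Lambda^2\ge cN^{-3p}\,(t/\eps)\,\psi_{N'}\psi_{N''}.
\end{equation}
Let $M=M(t)=\max\varphi\le1$. The key estimate is
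\begin{equation}\label{Mbound}
M\le C(\eps/t)^{\vartheta}.
\end{equation}

\subsection*{Step 2: localisation}
Let $\varphi(x_0)=M$, $\xi=\exp(-|x-x_0|/\sqrt M)$ and $g=\xi\varphi$. Testing the equation for $\varphi$ with $\xi^2\varphi$ gives
$$\mathfrak a_1(g)=\int\xi^2F_0\varphi+d_1\int\varphi^2|\nabla\xi|^2\le CM^{1+n/2}.$$
By the trace theorem and $\gamma_m\le Cm$, it follows that
\begin{equation}\label{forms}
\mathfrak a_m(g)\le CmM^{1+n/2},\qquad\int(w+\Lambda^2)g^2\le CM^{1+n/2}.
\end{equation}
Next, $-\Delta\varphi\le C$ and $\partial_n\varphi\le0$. If $k_s$ is the Neumann heat kernel, then $\int k_s(x_0,\cdot)\varphi\ge M-Cs$. Take $s=cM$, so that the right-hand side is at least $M/2$. By Lemma \ref{heat}, $k_s(x_0,\cdot)\le CM^{-n/2}\xi^2$. Jensen's inequality gives
\begin{equation}\label{mass}
\int\varphi g^2=\int\xi^2\varphi^3\ge cM^{3+n/2}.
\end{equation}

\subsection*{Step 3: logarithmic means}
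Let $\E$ denote the mean for the probability measure proportional to $\varphi g^2\,dx$. By \eqref{mass} and Jensen's inequality, for every $Z>0$,
\begin{equation}\label{jensen}
\E\log\frac Z\varphi\le\log\Big(CM^{-3-n/2}\int Zg^2\Big).
\end{equation}
Taking $Z=1$ gives $\E\log\varphi\ge\log M-C$.

Put $L_m=\E\log(\psi_m/\varphi)$, so that $L_1=0$. Testing the equation for $\psi_m$ with $g^2/\psi_m$ gives Picone's inequality $\int(P_m\psi_m/\psi_m)g^2\le\mathfrak a_m(g)$. We use \eqref{jensen} with $Z=P_m\psi_m/\psi_m$, together with \eqref{forms}, and obtain
$$L_m\ge L_{m'}+L_{m''}+2\log M-C-(2p+1)\log m .$$
By Lemma \ref{rec},
$$L_m\ge2(m-1)\log M-Cm .$$
Finally we use \eqref{jensen} with $Z=w+\Lambda^2$. By \eqref{wlow} and \eqref{forms},
$$\log(t/\eps)-3p\log N+L_{N'}+L_{N''}+\E\log\varphi\le C-2\log M .$$
Hence $(2N-1)\log M\le CN-\log(t/\eps)$, which is \eqref{Mbound}.

\subsection*{Step 4: proof of \eqref{ext}}
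For $s\ge t$ we have $(\eps\partial_s-d_1\Delta+\sigma_1+w)u_1\le C_1^2F_0$. A supersolution is
$$C_1^2(\varphi+\Lambda M/\sigma_1)+M_1e^{-\sigma_1(s-t)/\eps}.$$
Taking $s=2t$ and using \eqref{Mbound}, we find $u_1\le C(1+t/\eps)^{-\vartheta}$.

Now apply Lemma \ref{catalan} with $q=0$, $t_0=0$ and
$$\delta(t)=K\big(1+t/(\eps\tau)\big)^{-\vartheta},\qquad\tau=N^{1+\theta}/\kappa,$$
where $K$ is a large constant. We obtain $u_m\le C\delta^m$. Therefore $|u|\le C\delta$ when $\delta\le\frac12$. This also holds when $\delta>\frac12$, since $|u|$ is bounded. Since $\tau^\vartheta\le C$, the first estimate in \eqref{ext} follows. None of these constants depends on $T$. The second estimate follows from \eqref{stab}.

\subsection*{Step 5: sharpness}
Let $N$ be fixed, $\gamma_m>0$ and $\operatorname{ess\,inf}\cF[f_0]>0$. Then $F_0\ge c$ for $t\le T$. For large $K$, the function $\varphi+KM$ is a supersolution for \eqref{bc} with any $m<N$, and
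$$\big(-d_m\Delta+\sigma_m+a_{m,N}u_N(\cdot,t)\big)(\varphi+KM)\ge c .$$
By comparison on $[t,2t]$, for $m\ge2$,
$$\|u_m(2t)\|_\infty\le CM(t)\sup_{[t,2t]}\|Q_m(u)\|_\infty+Ce^{-\sigma_mt/\eps}.$$
Induction gives $u_m\le C(1+t/\eps)^{-(2m-1)\vartheta}$. Hence $\eps\partial_tu_N\le C(1+t/\eps)^{\vartheta-1}$, and $u_N\le C(1+t/\eps)^\vartheta$.

The Cauchy--Schwarz inequality for $\mathfrak a_1$ gives $(\int F_0)^2\le\mathfrak a_1(1)\int F_0\varphi$. Thus $M(1+\|w\|_\infty)\ge c$. Together with \eqref{Mbound}, this yields the lower bound for $u_N$. Together with the upper bound for $u_N$ and \eqref{psi}, it yields the lower bound for $u_1$. \qed

\section{The threshold}\label{S7}
It remains to prove parts $(i)$ and $(ii)$ of Theorem \ref{T2}. If $\ell=\infty$, then $u\to0$ for $t>0$ by \eqref{ext}, while $U_1^*\ge c$; so $(ii)$ holds. We may therefore assume that $N\to\infty$ and $\log(1/\eps)\le CN$.

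The main step turns closeness in norm into a relative estimate for every cluster size, up to the cut-off.

\begin{lemma}\label{ratio}
There are $\eta_0$ and $C$ such that the following holds for $\eta\le\eta_0$ and $N\ge N_0(\eta)$. Let $U=U[\tilde F]$ with $\tilde F\in\mathbb F$, and let $I=[t-\eps N^{\theta+3},t]\subset(0,T]$. Assume that $|u-U|\le\eta$ in $\Ob\times I$, and that $\|A^{-1}w(\cdot,t)\|_\infty\le\eta$. Then
$$e^{-C\eta m}\le u_m(x,t)/U_m(x)\le e^{C\eta m}\qquad(x\in\Ob,\ m<N).$$
\end{lemma}

\begin{proof}
Put $y_m=u_m/U_m$, $\pi_{j,k}=a_{j,k}U_jU_k/(2U_{j+k})$, and
$$E_m=\sum_{j\le N}a_{m,j}u_j-\sum_{j\ge1}a_{m,j}U_j .$$
Then $\partial_ny_m=0$ on $\partial\Omega$, and for $m\ge2$
$$\eps\partial_sy_m-d_mU_m^{-2}\operatorname{div}(U_m^2\nabla y_m)=\sum_{j+k=m}\pi_{j,k}(y_jy_k-y_m)-E_my_m .$$
On $I$ we have $|E_m|\le d_mq_0$, where $q_0=C(\eta+w(\cdot,t))$. Moreover $\|A^{-1}q_0\|_\infty\le C_6\eta$.

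Let $r=\pm1/(2C_6\eta)$ and $q=|r|q_0$. For small $\eta_0$ we have $|r|\ge1$, so $y\mapsto y^r$ is convex for both signs. Multiply the equation by $ry_m^{r-1}$, and use $ry^{r-1}(y'-y)\le(y')^r-y^r$. It follows that $v_m=U_my_m^r$ satisfies \eqref{bc} and
$$(\eps\partial_s+d_m(A-q))v_m\le Q_m(v),\qquad\|A^{-1}q\|_\infty\le\tfrac12 .$$
Since $|y_1-1|\le C\eta$, we also have $v_1\le C$, with $C$ independent of $\eta$.

To apply Lemma \ref{catalan} we need a rough initial bound. By \eqref{plaque}, the loss coefficient in the equation for $u_m$ is at most $C/\eps$. Suppose that $Q_m(u)\ge\Gamma$, a constant, on a time interval $[s_0,s_0+\eps]$. Comparison with $cN^{-1}\Gamma(s-s_0)(1+\gamma_m\varpi)$ gives $u_m(\cdot,s_0+\eps)\ge c\eps N^{-1}\Gamma$. We start from $u_1\ge c$ on $I$, and use $Q_m(u)\ge cN^{-2p}u_1u_{m-1}$. At the time $t_0=\min I+\eps N$ this gives
$$u_m\ge(c\eps N^{-1-2p})^m\ge e^{-CNm}.$$
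With \eqref{tailb} and \eqref{lower}, we conclude that $v_m(t_0)\le e^{C_\eta Nm}$.

We can now use Lemma \ref{catalan} with
$$\delta(s)=K+\exp\big(C_\eta'N-\kappa N^{-1-\theta}(s-t_0)/\eps\big),$$
where $K$ is large but independent of $\eta$. At $s=t$ the exponent is at most $C'_\eta N-cN^2$, which is negative for $N\ge N_0(\eta)$. Hence $v_m(t)\le C(K+1)^m$. By \eqref{lower}, $y_m^r\le e^{Cm}$. The two signs of $r$ give the two inequalities.
\end{proof}

We also use a compactness property. The functions $U_m^*(t)$ are bounded in $C^1(\Ob)$ for each $m$. So are the $u_m(t)$, for $t\ge\eps$ and as long as $w\le1$, by parabolic regularity in the variable $t/\eps$. In view of \eqref{tailb}, all these sequences lie in a fixed set which is compact for $\|\cdot\|_\infty$. On this set, smallness in $\|\cdot\|_2$ implies smallness in $\|\cdot\|_\infty$. In particular, $t\mapsto U^*(t)$ is continuous for $\|\cdot\|_\infty$, by \eqref{Lip}.

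\begin{proof}[Proof of Theorem \ref{T2}$(i)$]
We first show that $w\to0$ uniformly. If $N\ge C_0\log(1/\eps)$, this follows from \eqref{plaque}. So assume $N\le C_0\log(1/\eps)$. Then $s_\eps:=\eps N^{\theta+3}\to0$.

Fix a small $\eta$. Choose times $t_1,\dots,t_J$ such that every $U^*(t)$ is within $\eta/3$ of some $U^*(t_i)$ in the norm $\|\cdot\|_\infty$. Let $\omega$ be small, depending on $\eta$, and let $t^*\le T$ be the largest time such that $w\le\omega^2$ on $[0,t^*]$. For small $\eps$, Proposition \ref{relax} and compactness give $\|u-U^*\|_\infty\le\eta/3$ on $[s_\eps,t^*]$.

Thus, for each $t\in[2s_\eps,t^*]$, Lemma \ref{ratio} applies with $U=U^*(t_i)$ for some $i$. By the definition of $\lambda_*$,
$$u_m(\cdot,t)\le C_\eta e^{-(\lambda_*-C\eta)m}.$$
Using \eqref{plaque} on $[0,2s_\eps]$, we obtain
$$u_N(\cdot,t^*)\le CN^{\theta+3}z^{-N}+C_\eta N^2\eps^{-1}e^{-(\lambda_*-C\eta)N}.$$
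If $\eta$ was chosen so that $\lambda_*-C\eta>\ell$, the right-hand side tends to $0$. Hence $t^*=T$ for small $\eps$, and $w\to0$ uniformly.

Proposition \ref{relax} now applies on $[0,T]$ with arbitrarily small $\omega$. By compactness, $u\to U^*$ uniformly on compact subsets of $\Ob\times(0,T]$. The convergence of $f$ follows from \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}$(ii)$]
Let $\lambda_*<\ell<\infty$, and suppose that the convergence holds along a subsequence. By \eqref{stab}, $\cF[f]\to F^*$ uniformly. Let $L=-d_1\Delta+\sigma_1$, with the conditions \eqref{bc}. Subtracting the equations for $u_1$ and $U_1^*$ gives
$$\eps\partial_tu_1+L(u_1-U_1^*)+wu_1\to0,$$
uniformly for $t$ away from $0$. Fix $t_2\in(0,T)$, integrate over $[t_2,T]$ and apply $L^{-1}$. Since $u_1\ge c$ and $w$ increases in time, $Y=d_1L^{-1}w(\cdot,t_2)$ tends to $0$ uniformly.

Now $AY\ge w(\cdot,t_2)-C\|Y\|_\infty$, and $Y$ satisfies the boundary conditions of $A$ up to an error $C\|Y\|_\infty$. By comparison,
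\begin{equation}\label{kato}
\|A^{-1}w(\cdot,t_2)\|_\infty\le C\|Y\|_\infty\to0\qquad\text{for every }t_2<T .
\end{equation}

Choose $t_0$ with $\lambda:=\lambda[F^*(\cdot,t_0)]<\ell$, and put $U=U^*(t_0)$. Given $\eta$, choose an interval $[t_1,t_2]\subset(0,T)$ on which $\|U^*(t)-U\|_\infty\le\eta/2$. Since $\ell>0$, we have $\eps N^{\theta+3}\to0$. By \eqref{kato}, Lemma \ref{ratio} applies at every time in the second half of this interval when $\eps$ is small. Hence, uniformly in $\Ob$,
$$w(\cdot,t_2)\ge c(t_2-t_1)\,\eps^{-1}N^{-3p}e^{-C\eta N}U_{N'}U_{N''}\ge\exp\big((\ell-\lambda-C\eta-o(1))N\big).$$
For small $\eta$ the right-hand side tends to infinity. This contradicts \eqref{kato}.
\end{proof}

\appendix
\section{Recursive inequalities and heat kernels}

\begin{lemma}\label{rec}
Let $b\in\R$, $k\ge0$, $m'=\lfloor m/2\rfloor$ and $m''=m-m'$. If $L_m\ge L_{m'}+L_{m''}-b-k\log m$ for $2\le m<N$, then
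$$L_m\ge mL_1-(m-1)b-km\log5\qquad(m<N).$$
\end{lemma}

\begin{proof}
The stronger inequality with the additional term $k\log(5m)$ on the right holds for $m=1$. It passes from $m'$ and $m''$ to $m$, because $5m'm''\ge m^2$.
\end{proof}

\begin{lemma}[\cite{Ham}]\label{Ham}
Let $L_{j+k}\le L_j+L_k+g(j+k)$ for all $j,k\ge1$, where $g\ge0$ is nondecreasing and $\sum g(m)/m^2<\infty$. Then $L_m/m$ converges in $[-\infty,\infty)$.
\end{lemma}

\begin{lemma}\label{heat}
Let $k_s^\gamma$ be the heat kernel of $\Omega$ for the conditions \eqref{bc} with coefficient $\gamma$. Then
$$k_s^0(x,y)\le Cs^{-n/2}e^{-c|x-y|^2/s}\quad(0<s\le2),\qquad k_s^\gamma(x,y)\ge c^{1+\gamma}\quad(1\le s\le2,\ \gamma\ge0).$$
\end{lemma}

\begin{proof}
The first estimate is classical; see \cite[Theorem 3.2.9]{Dav}. For $1\le s\le2$, the Neumann kernel $k^0_s$ is bounded below by a positive constant, and $k_s^{-1}$, the kernel for $\gamma=-1$, is bounded above. A weighted geometric mean of positive solutions of the heat equation is a supersolution, and its Robin coefficient is the corresponding arithmetic mean. Hence
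$$k^0_s\le(k^\gamma_s)^{1/(1+\gamma)}(k^{-1}_s)^{\gamma/(1+\gamma)},$$
which gives the second estimate.
\end{proof}

\end{document}
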